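# C-systems in a fixed topos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voevodsky proved that every C-system is isomorphic to the C-system $CC(\mathcal D,p)$ of a universe $p$ in some category $\mathcal D$, which he builds from the C-system itself. We show that $\mathcal D$ can be fixed in advance, as far as truth values allow. For each frame $L$, one explicit topos realizes every C-system that any Grothendieck topos with truth values $L$ realizes. We also characterize the C-systems realized in the category of sets with two endomaps. Both results rest on a new embedding theorem for Grothendieck toposes. Finally, we determine when the relative form of Voevodsky's theorem, conjectured at the end of his paper, holds.

## 1. Background and results

We work in ZFC. C-systems are small, and composition is written in the usual order.

For an object $\Gamma$ of a C-system $C$, let $\mathrm{Ty}(\Gamma)$ be the set of objects with father $\Gamma$. We write $p_A:\Gamma.A\to\Gamma$ for the projection of $A\in\mathrm{Ty}(\Gamma)$, and $\mathrm{Tm}(\Gamma)$ for the set of sections of these projections. This gives a map of presheaves $\partial:\mathrm{Tm}\to\mathrm{Ty}$. Iterated canonical pullbacks give $C$ finite products.

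A category $\mathcal D$ **realizes** $C$ if $C\cong CC(\mathcal D,p)$ as C-systems for some universe $p:\widetilde U\to U$ in $\mathcal D$. The **truth values** of a topos are the subobjects of $1$. A functor is **lex** if it preserves finite limits.

### 1.1 Known results

We use four results of Voevodsky [V].

* **(V1)** [V, §2]. The functor $\mathrm{int}:CC(\mathcal D,p)\to\mathcal D$ is fully faithful. It preserves the final object and canonical pullbacks, hence finite products. By construction, $\mathrm{Ty}\cong\mathrm{Hom}(\mathrm{int}\,-,U)$ and $\mathrm{Tm}\cong\mathrm{Hom}(\mathrm{int}\,-,\widetilde U)$.
* **(V2)** [V, 4.8]. A fully faithful lex functor $\Phi:\mathcal D\to\mathcal D'$ between finitely complete categories induces an isomorphism $H:CC(\mathcal D,p)\to CC(\mathcal D',\Phi p)$ with $\mathrm{int}\,H\cong\Phi\,\mathrm{int}$.
* **(V3)** [V, 4.11]. Let $I:C\to\mathcal D$ preserve the final object. Suppose maps $u_A:I\Gamma\to U$ and $\tilde u_A:I(\Gamma.A)\to\widetilde U$ exhibit each $I(p_A)$ as a pullback of $p$, and
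$$u_{f^*A}=u_A\circ If,\qquad \tilde u_{f^*A}=\tilde u_A\circ I(q(f,A)).\tag{1}$$
Then there is a homomorphism $H:C\to CC(\mathcal D,p)$ with $\mathrm{int}\,H\cong I$.
* **(V4)** [V, 5.2], the representation theorem. $C\cong CC(\mathrm{PSh}(C),\partial)$, with $\mathrm{int}$ corresponding to the Yoneda embedding $y$.

Voevodsky gives two further realizations, also built from $C$. Later work compares C-systems with other frameworks [ALN], studies strictification [A], and adapts the construction to homotopy type theory [NW]. To my knowledge, it does not address realization in a prescribed topos.

The closest embedding theorems I know are these.

* Barr [Ba] embeds any small regular category fully and exactly in a presheaf category. If all objects have full support, the target consists of the actions of a monoid. The monoid depends on the category.
* Every Grothendieck topos has a connected localic cover [Jo, C5.2], hence a full lex embedding in a localic topos. This generally enlarges the frame of truth values.
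* Hedrlín and Pultr embed any small category fully in sets with two endomaps [PT]. These embeddings need not preserve products.
* Trnková and Sichler [TS] show that every clone without virtual constants is the centralizer clone of some unary algebra. In our language, this concerns C-systems with one type in each context.
* Kamio and Hora [KH] give a proper class of full, lex, cocontinuous embeddings of one particular topos, the classifier of inhabited objects, in a fixed presheaf topos.

### 1.2 New results

Let $\mathcal E$ be the category of sets with two endomaps, subject to no equations. For a frame $L$, let $\mathcal E_L$ be the category of sheaves on $L$ with two endomorphisms. It is a Grothendieck topos with truth values $L$, and $\mathcal E_{\{0,1\}}\simeq\mathcal E$.

Let $P_C$ be the poset reflection of $C$, in which $\Gamma\le\Delta$ when there is a morphism $\Gamma\to\Delta$. It has finite meets. Let $\mathrm{Fin}(\kappa)$ be the poset of finite subsets of $\kappa$.

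Call $\Gamma$ **void** if $\mathrm{Ty}(\Delta)$ and $\mathrm{Tm}(\Delta)$ are singletons for all $\Delta\le\Gamma$. Consider the following condition.

> **(D)** For every non-void $\Gamma$, every $\Delta$, and $Q\in\{\mathrm{Ty},\mathrm{Tm}\}$, the diagram $Q(\Delta)\to Q(\Delta\times\Gamma)\rightrightarrows Q(\Delta\times\Gamma\times\Gamma)$ is an equalizer.

**Theorem A (representation).**

1. $\mathcal E_L$ realizes every C-system realized by any Grothendieck topos with truth values $L$.
2. Every C-system $C$ is realized by $[P_C^{op},\mathcal E]$. If $P_C$ is generated under finite meets by at most $\kappa$ elements, then $C$ is realized by $[\mathrm{Fin}(\kappa),\mathcal E]$.
3. $\mathcal E$ realizes $C$ if and only if $C$ satisfies (D). In that case $\mathrm{int}$ can be made to preserve all exponentials that exist in $C$.

Part 2 strengthens (V4): the ambient category needs to know only which hom-sets of $C$ are nonempty. No part of the theorem bounds the cardinality of $C$.

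**Theorem B (embedding).** Every Grothendieck topos $\mathcal F$ with truth values $L$ has a fully faithful lex functor $R:\mathcal F\to\mathcal E_L$. If $L=\{0,1\}$, then $R$ can also be made to preserve exponentials.

**Theorem C (sharpness).**

1. No well-powered category, and so no Grothendieck topos, realizes all C-systems.
2. In A(3), $\mathcal E$ cannot be replaced by sets with one endomap, or by the actions of any commutative monoid or any group.
3. No Grothendieck topos receives, from every two-valued Grothendieck topos, a fully faithful lex functor preserving dependent products.

Section 7 treats Voevodsky's conjecture. Unlike the proofs in [V], our proof of Theorem B is not constructive.

**Borrowed ideas.** Least supports are familiar from set functors and nominal sets; see also [KH]. Section 3 adapts Ulm heights and Shelah's use of ladders on stationary sets, both from abelian group theory [EM]. Lemma 4.1 is Banach's proof of a theorem of Sierpiński [Bn], applied to substitutions. The use of Cantor space in §4 follows the Hewitt–Marczewski–Pondiczery separability argument.

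## 2. Terms and substitutions

Fix $\mathcal F$ and $L$. Write $|X|\in L$ for the image of $X\to1$. If $|W|\le|A|$, then $W\times A\to W$ is an epimorphism, so
$$W\times A\times A\rightrightarrows W\times A\to W\quad\text{is a coequalizer.}\tag{2}$$

Choose a small full subcategory $\mathcal G\subseteq\mathcal F$ that contains a generating set and $L$, and is closed under finite products and countable coproducts. Products of its objects are chosen in $\mathcal G$. It is dense [MM, Appendix]: every natural transformation $\mathrm{Hom}(-,X)\to\mathrm{Hom}(-,Y)$ on $\mathcal G$ comes from a unique map $X\to Y$.

A **sorted set** is a set $I$ of variables, each with a sort $G_i\in\mathcal G$. For finite $J\subseteq I$, put $G_J=\prod_{j\in J}G_j$. For $X\in\mathcal F$ and $u\in L$, define the set of **terms**
$$T^IX(u)=\operatorname*{colim}_J\ \mathrm{Hom}(u\times G_J,X),$$
where $J$ ranges over the finite subsets of $\{i\in I:u\le|G_i|\}$.

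The colimit is directed, and its transition maps are injective by (2). Hence $T^IX$ is a separated presheaf on $L$. Let $R^IX\supseteq T^IX$ be its sheafification. Directed colimits and sheafification commute with finite limits, so $T^I$ and $R^I$ are lex in $X$.

For $x:X\to Y$ and a section $t$ of $R^IX$, write $x(t)$ for its image in $R^IY$. A variable $i$ defines a term $[i]\in T^IG_i(|G_i|)$. We abbreviate $x([i])$ to $x[i]$.

A **substitution** $\theta:I\to I'$ assigns to each $i\in I$ a term $\theta(i)\in T^{I'}G_i(|G_i|)$. It acts on a term represented by $x:u\times G_J\to X$ by
$$\theta x=x\big((\theta(j)|_u)_{j\in J}\big).$$
The tuple is a section of $T^{I'}(u\times G_J)$ over $u$, because $T^{I'}$ preserves products and $(T^{I'}u)(u)$ is a singleton.

This defines maps $T^IX\to T^{I'}X$ and $R^IX\to R^{I'}X$, natural in $X$. Substitutions compose as these maps do. A sort-preserving function is a substitution, called a **renaming**. For $K\subseteq I$, the sheaf $R^KX$ is a subsheaf of $R^IX$, and substitutions that agree on $K$ agree on $R^KX$.

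**Lemma 2.1.** For each $y\in R^IX(u)$ there is a least $K\subseteq I$ with $y\in R^KX(u)$. Denote it by $\mathrm{var}(y)$. Moreover:

1. If $u=\bigvee v_k$, then $\mathrm{var}(y)=\bigcup\mathrm{var}(y|_{v_k})$. The cover can be chosen so that each $\mathrm{var}(y|_{v_k})$ is finite.
2. For a renaming $r$, we have $\mathrm{var}(ry)\subseteq r(\mathrm{var}\,y)$, with equality if $r$ is injective on $\mathrm{var}(y)$.

*Proof.* We first show $T^KX\cap T^{K'}X=T^{K\cap K'}X$. Let a term over $u$ be represented by $t$ on $J\subseteq K$ and by $t'$ on $J'\subseteq K'$. Put
$$W=u\times G_{J\cap J'},\qquad A=G_{J\setminus J'},\qquad B=G_{J'\setminus J}.$$
Then $t(w,a)=t'(w,b)$ on $W\times A\times B$. So $t(w,a)=t(w,a')$ on $W\times A\times A\times B$, and hence on $W\times A\times A$ by (2). By (2) again, $t$ factors through $W$, as required. Sheafification is lex, so the same intersection formula holds for $R$.

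Let $K=\{i:y\notin R^{I\setminus\{i\}}X(u)\}$. Every $K'$ with $y\in R^{K'}X(u)$ contains $K$. Locally, $y$ lies in $R^JX$ for some finite $J$. Intersecting with $R^{I\setminus\{j\}}X$ for the finitely many $j\in J\setminus K$ shows that $y$ lies locally in the subsheaf $R^KX$. Hence $y\in R^KX(u)$.

Part 1 holds because membership in a subsheaf is local and every section is locally a term. For part 2, $r$ maps $R^KX$ into $R^{rK}X$. If $r$ is injective on $K$, this map is an isomorphism carrying $R^{K'}X$ onto $R^{rK'}X$ for every $K'\subseteq K$. ∎

Fix a regular cardinal $\lambda$ greater than $2^{\aleph_0}$ and the number of morphisms of $\mathcal G$. Let $V$ be a sorted set with $\lambda$ variables of each sort.

An **elementary substitution** $[i:=t]:V\to V$ changes only the variable $i$. Let $\Theta$ be the set of these. A term of a sort in $\mathcal G$ is specified by finitely many variables and a morphism of $\mathcal G$, so $\Theta$ has at most $\lambda$ elements.

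**Lemma 2.2.** A sheaf map $h:R^VX\to R^VY$ that commutes with $\Theta$ equals $R^Vg$ for a unique $g:X\to Y$.

*Proof.* For each $G\in\mathcal G$, fix a variable $i=i_G$ of sort $G$. Let $x:G\to X$ and put $y=h(x[i])$.

Given $j\ne i$, choose another variable $j'$ of the same sort as $j$. The substitution $[j:=[j']]$ fixes $x[i]$, so it fixes $y$. Thus $j\notin\mathrm{var}(y)$, and we conclude that $y\in R^{\{i\}}Y(|G|)$.

Below $|G|$, the presheaf $T^{\{i\}}Y$ is the sheaf $v\mapsto\mathrm{Hom}(v\times G,Y)$. Hence $y=x^\sharp[i]$ for a unique $x^\sharp:G\to Y$. Applying $[i:=t]$ gives
$$h(x(t))=x^\sharp(t)\tag{3}$$
for all $t\in T^VG(|G|)$.

We extend (3) to $t\in T^VG(u)$, where necessarily $u\le|G|$. Let $m:G'=u\times G\to G$ be the inclusion. Then $|G'|=u$, and $t=m(t')$ for a unique $t'\in T^VG'(u)$. By (3) for $xm$, we have $h(x(t))=(xm)^\sharp(t')$. Taking $t=[i]|_u$ and using that $h$ commutes with restriction gives $(xm)^\sharp=x^\sharp m$. So (3) holds over every $u$.

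For $k:G''\to G$ in $\mathcal G$, take $t=k[i_{G''}]$ in (3). This gives $(xk)^\sharp=x^\sharp k$. By density there is a unique $g$ with $x^\sharp=gx$ for all $x$.

Every term of $T^VX$ has the form $x(t)$ with $G=u\times G_J$. So $h$ and $R^Vg$ agree on terms, and hence everywhere. Any $g'$ with $h=R^Vg'$ satisfies $g'x=x^\sharp$ for all $x$, so $g'=g$. ∎

## 3. Countably many substitutions suffice

**Proposition 3.1.** There is a countable set $\Sigma$ of substitutions $V\to V$ such that, for all $X,Y\in\mathcal F$, every sheaf map $R^VX\to R^VY$ commuting with $\Sigma$ equals $R^Vg$ for a unique $g:X\to Y$.

The idea is to take many copies of $V$ and let a single substitution act as a different member of $\Theta$ on different copies. The other substitutions force an equivariant map to respect enough of the copies.

*Proof.* **Construction.** By Solovay's theorem [Je, Theorem 8.10], every stationary subset of $\lambda$ splits into $\lambda$ disjoint stationary sets. So we can choose $\theta_\beta\in\Theta$, for $\beta<\lambda$, such that each $\theta\in\Theta$ equals $\theta_\delta$ for a stationary set of ordinals $\delta$ of cofinality $\omega$.

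If $\beta<\lambda$ has cofinality $\omega$, choose a strictly increasing sequence $(\ell_n(\beta))_{n<\omega}$ with supremum $\beta$. Otherwise put $\ell_n(\beta)=\beta$. For $\gamma<\beta$, we then have
$$\ell_n(\gamma)\le\gamma<\ell_n(\beta)\quad\text{for all large }n.\tag{4}$$

Let $\Lambda$ be the set of nonempty finite subsets of $\lambda$. Each $\ell_n$ acts on $\Lambda$ by direct image. Define $m:\Lambda\to\Lambda$ by
$$m(\{\beta\})=\{\beta+1\},\qquad m(s)=s\setminus\{\min s\}\ \text{ if $s$ is not a singleton}.$$
In both cases $\min m(s)>\min s$.

Sort $\Lambda\times V$ by the second coordinate. The maps $m$ and $\ell_n$ act on it as renamings. Let $\iota_s:V\to\Lambda\times V$ be $v\mapsto(s,v)$. Define substitutions $c,d:\Lambda\times V\to V$ by
$$c\,\iota_s=\mathrm{id},\qquad d\,\iota_s=\theta_{\min s}.$$
Choose a bijective renaming $\pi:\Lambda\times V\to V$, and put
$$\Sigma=\{c\pi^{-1},\ d\pi^{-1},\ \pi m\pi^{-1}\}\cup\{\pi\ell_n\pi^{-1}:n<\omega\}.$$

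Let $h$ commute with $\Sigma$, and put $h'=\pi^{-1}h\pi$. Then $h'$ commutes with $m$ and every $\ell_n$. Also $ch'=hc$ and $dh'=hd$.

Fix $x\in R^VX(u)$ and put $y_s=h'(\iota_sx)$. Then
$$m\,y_s=y_{m(s)},\qquad \ell_n\,y_s=y_{\ell_n(s)}.\tag{5}$$
For a section $y$ of $R^{\Lambda\times V}Y$, let $B(y)\subseteq\Lambda$ be the projection of $\mathrm{var}(y)$. It has fewer than $\lambda$ elements, by Lemma 2.1(1) and the choice of $\lambda$.

**Claim 1.** If $t\in B(y_s)$, then $\min t\ge\min s$.

Use induction on $\min s$. Suppose $\gamma=\min t<\min s$. By (5), $y_s=m\,y_{s\cup\{\gamma\}}$. So $t=m(t')$ for some $t'\in B(y_{s\cup\{\gamma\}})$. By induction $\min t'\ge\gamma$. Hence $\min t>\gamma$, a contradiction.

Now let $D$ be the set of $\delta<\lambda$ such that $\min t<\delta$ whenever $\beta<\delta$ and $t\in B(y_{\{\beta\}})$. Since $\lambda$ is regular and uncountable, $D$ is closed and unbounded.

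**Claim 2.** If $\delta\in D$ has cofinality $\omega$ and $t\in B(y_{\{\delta\}})$, then $\min t=\delta$.

By Claim 1, it suffices to exclude $\min t>\delta$. Suppose this holds. By Lemma 2.1(1), some restriction $z=y_{\{\delta\}}|_v$ has $B(z)$ finite and containing $t$.

By (4), for large $n$ the map $\ell_n$ is strictly increasing on the finite set $\bigcup B(z)$, and $\min\ell_n(t)>\delta$. For such $n$, the renaming $\ell_n$ is injective on $\mathrm{var}(z)$. Lemma 2.1 and (5) give
$$\ell_n(t)\in B(\ell_nz)\subseteq B(y_{\{\ell_n(\delta)\}}).$$
Since $\ell_n(\delta)<\delta$, this contradicts $\delta\in D$.

**Conclusion.** Let $\theta\in\Theta$. By stationarity there is $\delta\in D$ of cofinality $\omega$ with $\theta_\delta=\theta$. By Claim 2, the substitutions $d$ and $\theta c$ agree on $\mathrm{var}(y_{\{\delta\}})$. Therefore
$$h(\theta x)=h(d\iota_{\{\delta\}}x)=d\,y_{\{\delta\}}=\theta c\,y_{\{\delta\}}=\theta\,h(c\iota_{\{\delta\}}x)=\theta\,h(x).$$
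So $h$ commutes with $\Theta$, and Lemma 2.2 applies. ∎

## 4. Proof of Theorem B

### 4.1 Two substitutions suffice

**Lemma 4.1.** Given substitutions $f_1,f_2,\ldots:V\to V$, there are substitutions $a,b:V\to V$ with $f_n=b^2a^nba$ for all $n\ge1$. Each of $a,b$ has infinitely many variables of each sort among its values.

*Proof.* Partition $V=\coprod_{n\ge0}V_n$ and $V_0=\coprod_{n\ge1}V_{0,n}$, with $\lambda$ variables of each sort in each part. Let $a$ rename $V_n$ bijectively to $V_{n+1}$. For $n\ge1$, let $b$ rename $V_n$ bijectively to $V_{0,n}$.

The composite $r_n=ba^nba$ is already defined, and is a bijective renaming $V\to V_{0,n}$. Complete the definition of $b$ by $b(r_nv)=f_n(v)$. ∎

Apply the lemma to any countable set of substitutions containing $\Sigma$, and put
$$RX=(R^VX,a,b)\in\mathcal E_L.$$
Limits in $\mathcal E_L$ are computed on underlying sheaves, so $R$ is lex. A map commuting with $a$ and $b$ commutes with $\Sigma$. So $R$ is fully faithful by Proposition 3.1. This proves the first assertion of Theorem B.

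### 4.2 Exponentials

Now let $L=\{0,1\}$. We identify sheaves with their sets of global sections, so $R^I=T^I$. Variables whose sort is initial never occur, and we ignore them. For $g\in T^I(Y^X)$ and $x\in T^IX$, write $g\cdot x\in T^IY$ for the evaluation.

**Lemma 4.2.** Let $W$ be a sorted set, and let $\Sigma$ act on $W\sqcup V$ fixing $W$. If $H:T^VX\to T^{W\sqcup V}Y$ commutes with $\Sigma$, then there is $g\in T^W(Y^X)$ with $H(x)=g\cdot x$ for all $x$.

*Proof.* For finite $J\subseteq W$, put $Y_J=Y^{G_J}$. By (2), these form a directed system of monomorphisms. Let $Y'$ be its colimit. Currying gives
$$T^{W\sqcup V}Y=\bigcup_JT^VY_J\subseteq T^VY',$$
compatibly with $\Sigma$. By Proposition 3.1, $H$ is induced by a map $k:X\to Y'$.

Let $x:G\to X$ with $G\in\mathcal G$ not initial, and let $i\in V$ have sort $G$. Since projections are epimorphisms, $kx$ factors through $Y_J$ exactly when $H(x[i])\in T^{J\sqcup V}Y$. This holds exactly when $J$ contains the finite set $J_x=W\cap\mathrm{var}\,H(x[i])$.

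Countably many such maps $x_n$ induce a map $x$ from the coproduct of their domains, and $J_x\supseteq\bigcup_nJ_{x_n}$. Hence $J=\bigcup_xJ_x$ is finite. Since $\mathcal G$ generates, $k$ factors through $Y_J$. Its transpose $G_J\to Y^X$ is the required $g$. ∎

Let $K$ be Cantor space, and identify $\omega$ with some subset of $K$. Call $\{k\}\times V$ **block** $k$ of $K\times V$, with inclusion $\iota_k$. Let $\Sigma_1$ be the countable set of substitutions $V\to K\times V$ consisting of

* all $\iota_nf$ with $n\in\omega$ and $f\in\Sigma\cup\{\mathrm{id}\}$;
* one bijective renaming $\beta_n:V\to\{0,\dots,n-1\}\times V$ for each $n\ge1$.

A locally constant function $\tau:K\to\Sigma_1$ defines a substitution $\hat\tau$ of $K\times V$ by $\hat\tau\iota_k=\tau(k)$. The set $\Sigma_2$ of these is countable, since $K$ is compact and has countably many clopen sets.

**Lemma 4.3.** Let $h:T^{K\times V}X\to T^{K\times V}Y$ be a function. Suppose that, for every $f\in\Sigma_2$, the equation $fx=fx'$ implies $fh(x)=fh(x')$. Then there is $g\in T^{K\times V}(Y^X)$ with $h(x)=g\cdot x$ for all $x$.

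*Proof.* **Step 1.** Consider a substitution $e$ that fixes all variables outside one block $k$, and for which $e\iota_k$ is either

* (i) $\iota_{k'}f$, with $k'\ne k$ and $f\in\Sigma\cup\{\mathrm{id}\}$; or
* (ii) $\beta_n$ followed by a relabelling of blocks $0,\dots,n-1$ as distinct blocks $k_0,\dots,k_{n-1}$, all different from $k$.

Such an $e$ is idempotent. We claim that
$$e\,h(x)=e\,h(ex).\tag{6}$$

Let $F\subseteq K$ be a finite set containing the blocks named in the definition of $e$ and all blocks occurring in $x$, $ex$, $h(x)$ and $h(ex)$. Choose $r:K\to\omega$ injective on $F$, with $r(k_j)=j$ in case (ii). Then $re\iota_l\in\Sigma_1$ for all $l\in F$.

Any function on $F$ extends to a locally constant function on $K$. So some $\hat\tau\in\Sigma_2$ agrees with $re$ on $F\times V$. Since $\hat\tau x=\hat\tau ex$, we get $re\,h(x)=re\,h(ex)$. The renaming $r$ is injective on $T^{F\times V}Y$, so (6) follows.

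**Step 2.** Write $[k\to k']$ for the renaming that sends block $k$ to block $k'$ and fixes the other blocks. Fix $x\in T^VX$ and put $y_k=h(\iota_kx)$. By (6),
$$[k\to k']\,y_k=[k\to k']\,y_{k'}.$$

Each $y_k$ omits some block in $\omega$, and $K$ is uncountable. So one block $n$ is omitted by $y_k$ for infinitely many $k\ne n$. For those $k$ we have $y_k=[n\to k]\,y_n$.

Let $H(x)\in T^{(K\times V)\sqcup V}Y$ be $y_n$ with block $n$ renamed to the new block, which we call $*$. Then
$$h(\iota_kx)=[*\to k]\,H(x)\tag{7}$$
for infinitely many $k$.

In fact (7) holds for every $k$. Choose $k'\ne k$ that satisfies (7) and occurs in neither $y_k$ nor $H(x)$. Then
$$y_k=[k'\to k]\,y_k=[k'\to k]\,y_{k'}=[*\to k]\,H(x).$$

**Step 3.** Let $f\in\Sigma$, acting on block $*$. Choose distinct $k,k'$ that occur in neither $H(x)$ nor $H(fx)$. Apply (6) to $\iota_kx$, with $e\iota_k=\iota_{k'}f$. By (7), this gives
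$$[*\to k']\,fH(x)=[*\to k']\,H(fx).$$
Since $k'$ occurs in neither $fH(x)$ nor $H(fx)$, these two terms are equal. Lemma 4.2 and (7) now give $g$ with $h(\iota_kx)=g\cdot\iota_kx$ for all $k$ and $x$.

**Step 4.** Let $x\in T^{K\times V}X$ have its blocks among $k_0,\dots,k_{n-1}$, where $n\ge1$. Choose a further block $k$ that occurs in neither $g$ nor $h(x)$. For the corresponding $e$ of kind (ii), we have $x=e\iota_kx'$ for some $x'\in T^VX$. By (6),
$$h(x)=e\,h(x)=e\,h(\iota_kx')=e(g\cdot\iota_kx')=g\cdot x.\qquad∎$$

Since $\lambda>2^{\aleph_0}$, there is a bijective renaming $K\times V\cong V$. Use it to regard $\Sigma_2$ as acting on $V$. Define $R$ by applying Lemma 4.1 to $\Sigma\cup\Sigma_2$.

An element of the exponential $(RY)^{RX}$ in $\mathcal E$ is a family of functions $h_w:RX\to RY$, indexed by words $w$ in $a,b$, such that $fh_w=h_{fw}f$ for all words $f$. The comparison map $R(Y^X)\to(RY)^{RX}$ sends $g$ to the family $x\mapsto(wg)\cdot x$.

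We use the following test for equality of $g,g'\in T^V(Y^X)$. Suppose that, for every $x:G\to X$ with $G\in\mathcal G$ not initial, we have $g\cdot x[i]=g'\cdot x[i]$ for some variable $i$ occurring in neither $g$ nor $g'$. Then their transposes $G_J\times X\to Y$ agree after every $\mathrm{id}\times x$, so $g=g'$. In particular, the comparison map is injective.

Now let $(h_w)$ be any element of the exponential. Each $h_w$ satisfies the hypothesis of Lemma 4.3, so $h_w(x)=g_w\cdot x$ for some $g_w$. For $f\in\{a,b\}$ we obtain
$$g_{fw}\cdot fx=(fg_w)\cdot fx.$$
By the last assertion of Lemma 4.1, the test applies and gives $g_{fw}=fg_w$. Hence $g_w=wg_\varepsilon$, where $\varepsilon$ is the empty word. So the comparison map is surjective, and Theorem B is proved. ∎

## 5. Proof of Theorem A

**Part 1.** By Theorem B and (V2), $CC(\mathcal F,p)\cong CC(\mathcal E_L,Rp)$.

**Part 2.** The truth values of $\mathrm{PSh}(C)$ form the frame $L$ of down-sets of $P_C$. Sheaves on this frame are presheaves on $P_C$, so $\mathcal E_L\simeq[P_C^{op},\mathcal E]$. The first assertion follows from (V4) and part 1.

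A generating family indexed by $\kappa$ gives a meet-preserving surjection $\mu:\mathrm{Fin}(\kappa)^{op}\to P_C$. Restriction along $\mu$ is lex and faithful. By (V2), it remains to show that it is full.

Let $\eta:X\mu\to Y\mu$ be natural. If $\mu S=\mu S'$, then naturality along $S,S'\subseteq S\cup S'$ gives $\eta_S=\eta_{S\cup S'}=\eta_{S'}$. So $\eta$ descends to a family indexed by $P_C$. Every inequality $\mu S'\le\mu S$ is the image of the inclusion $S\subseteq S\cup S'$, so this family is natural.

**Part 3, necessity.** Let $C=CC(\mathcal E,p)$. If $\mathrm{int}\,\Gamma$ is empty, so is $\mathrm{int}\,\Delta$ for every $\Delta\le\Gamma$. Then $\Gamma$ is void by (V1). So for non-void $\Gamma$, the object $\mathrm{int}\,\Gamma$ has full support. Condition (D) follows from (2) and (V1).

**Part 3, sufficiency.** Assume (D). Give $C$ the coverage in which

* the empty family covers each void object;
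* the projection $\Delta\times\Gamma\to\Delta$ covers $\Delta$ whenever $\Gamma$ is non-void.

These families are stable under pullback. So their sheaves form a Grothendieck topos $\mathcal F$ [Jo, C2.1]. By (D) and the definition of void, $\mathrm{Ty}$ and $\mathrm{Tm}$ are sheaves. Applying (V2) to the inclusion $\mathcal F\subseteq\mathrm{PSh}(C)$, and then (V4), gives $C\cong CC(\mathcal F,\partial)$.

A subterminal sheaf is a downward closed set of objects, and it contains all void objects. If it contains a non-void $\Gamma$, it contains every $\Delta\times\Gamma$, and hence every $\Delta$. So $\mathcal F$ has at most two truth values.

If there are two, Theorem B gives a fully faithful lex functor $R:\mathcal F\to\mathcal E$ preserving exponentials. If there is one, $\mathcal F$ is trivial, and the constant functor at $1$ has these properties. In either case, (V2) shows that $\mathcal E$ realizes $C$.

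Finally, representable presheaves are obtained from $1$ by iterated pullbacks of $\partial$, so they lie in $\mathcal F$. The functor $y:C\to\mathcal F$ preserves existing exponentials, since exponentials of sheaves are computed as presheaves. Hence $\mathrm{int}\cong Ry$ preserves them too. ∎

**Corollary 5.1.** $\mathcal E$ realizes the C-system of every universe in sets, groupoids, simplicial sets, topological spaces, or any locally small two-valued elementary topos.

*Proof.* In the first four categories, every object is strictly initial or has a global point. So every context is void or has a point, and a point splits the fork in (D). For a two-valued topos, the necessity argument above applies unchanged. ∎

In particular, the simplicial model of univalent foundations [KL] is isomorphic to $CC(\mathcal E,p)$ for some $p$. Its type formers transfer along this isomorphism. We do not claim that its $\Pi$-types become dependent products of $\mathcal E$.

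The next corollary strengthens the theorem of Trnková and Sichler by fixing the signature. A **virtual constant** of a clone is a unary operation $v$ with $v(x)=v(y)$ that does not come from a nullary operation.

**Corollary 5.2.** Every clone without virtual constants, of any cardinality, is isomorphic to the clone of all homomorphisms $X^n\to X$ ($n\ge0$) of an algebra $X$ with two unary operations.

*Proof.* Regard the Lawvere theory of the clone as a C-system with objects $0,1,2,\dots$. Here $\mathrm{Ty}(n)$ is a singleton and $\mathrm{Tm}(n)$ is the set of $n$-ary operations.

The fork in (D) splits whenever there is a morphism $\Delta\to\Gamma$. The only remaining case is $\Delta=0$ and $\Gamma>0$, in a clone with no nullary operations. There the equalizer is empty, as required: an operation with $t(\bar x)=t(\bar y)$ would give a virtual constant $t(x,\dots,x)$.

Apply A(3) and (V1), with $X=\mathrm{int}(1)$. ∎

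## 6. Proof of Theorem C

**Part 1.** Let $P$ be a poset with finite meets. In $\mathrm{PSh}(P)$, let $p$ be the coproduct of the maps $y(a)\to1$ for $a\in P$. Put $C=CC(\mathrm{PSh}(P),p)$.

A map $y(b)\to U$ selects some $a\in P$, and the pullback of $p$ along it is $y(a\wedge b)$. So the underlying category of $C$ is equivalent to $P$, and every diagonal $\Gamma\to\Gamma\times\Gamma$ is invertible. By (V1), any realization of $C$ embeds $P$ in the subobjects of the final object. Since $P$ can be arbitrarily large, no well-powered category realizes all these C-systems.

**Part 2.** Take the clone on $\{0,1\}$ consisting of the projections and the two constants, including the nullary ones. Its C-system satisfies (D). A realization in $N$-sets gives an $N$-set $X$ with exactly two fixed points, whose only endomorphisms are the identity and the two constants.

If $N$ is commutative, each of its elements acts as an endomorphism fixing both points, hence as the identity. So the action is trivial. In this case, and also when $N$ is a group, exchanging the two fixed points and fixing everything else is equivariant. This fourth endomorphism is a contradiction.

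**Part 3.** Let $\mathcal T$ be a Grothendieck topos with a chosen generating set. Choose a set $S$ larger than $\mathrm{Sub}(G)$ for every generator $G$. Let $N=\{1\}\sqcup S$ be the monoid with $st=t$ for $s,t\in S$. Left $N$-sets form a two-valued topos. The subobjects of $N$ are $N$ itself and all subsets of $S$.

Suppose a functor $R$ from $N$-sets to $\mathcal T$ is fully faithful, is lex, and preserves dependent products. Then it preserves meets and Heyting implication of subobjects. Also $RS\ne RN$, so some map $z:G\to RN$ from a generator does not factor through $RS$.

If $A\ne B$ in $\mathrm{Sub}(N)$, then $(A\Leftrightarrow B)\subseteq S$. So $z$ does not factor through $RA\Leftrightarrow RB$, which means $z^*RA\ne z^*RB$. Thus $\mathrm{Sub}(N)$ injects into $\mathrm{Sub}(G)$, contrary to the choice of $S$. ∎

## 7. The relative representation problem

Let $\mathcal D$ be small, and let $M:C\to\mathcal D$ preserve the final object and send canonical squares to pullbacks. A **lift** of $M$ consists of a universe $p$ in $\mathrm{PSh}(\mathcal D)$ and a homomorphism $M':C\to CC(\mathrm{PSh}(\mathcal D),p)$ with $\mathrm{int}\,M'\cong yM$. By (V4), the identity functor has a lift.

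Voevodsky conjectured that every such $M$ has a lift [V, 6.15], and Bordg published a proof [Bo]. We show that an extra hypothesis is necessary.

The obstruction is known in another setting. Bardomiano Martínez and Henry gave a non-strictifiable set-valued model, and Almeida characterized the strictifiable set-valued models by loop-freeness; see [A, §1] for both. We use Almeida's condition objectwise. Our contribution here is the criterion for lifts and its consequence for the conjecture.

For $Z\in\mathcal D$, let $\mathcal A_Z$ be the category of triples $(\Gamma,A,z)$ with $A\in\mathrm{Ty}(\Gamma)$ and $z:Z\to M\Gamma$. Its morphisms are
$$f:(\Gamma',f^*A,z')\to(\Gamma,A,Mf\circ z'),\qquad f:\Gamma'\to\Gamma.$$
Let $S_Z(\Gamma,A,z)$ be the set of maps $Z\to M(\Gamma.A)$ over $z$. Composition with $M(q(f,A))$ makes $S_Z$ a functor, and it sends every morphism to a bijection. Call $S_Z$ **loop-free** if every closed zigzag in $\mathcal A_Z$ acts as the identity.

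**Theorem D.** $M$ has a lift if and only if every $S_Z$ is loop-free. This can fail, even when $M$ is a full embedding. So the conjecture is false as stated.

*Proof.* A lift provides maps $u_A,\tilde u_A$ as in (V3), with $I=yM$. By (1), the element $u_A(z)\in U(Z)$ is constant on each component of $\mathcal A_Z$. The map $\tilde u_A$ identifies $S_Z(\Gamma,A,z)$ with the fibre of $p$ over this element. By (1) again, every morphism acts as the identity under these identifications. So $S_Z$ is loop-free.

Conversely, put $U(Z)=\pi_0\mathcal A_Z$ and $\widetilde U(Z)=\operatorname{colim}S_Z$. These are presheaves by precomposition, with an evident map $p:\widetilde U\to U$. The coprojections give maps $u_A,\tilde u_A$ satisfying (1).

The fibre of $p$ over $u_A(z)$ is the quotient of $S_Z(\Gamma,A,z)$ by the action of closed zigzags. If every $S_Z$ is loop-free, the required squares are therefore pullbacks, and (V3) gives a lift.

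For a counterexample, let $E$ be the groupoid with two objects and exactly one arrow in each hom-set. Let $\sigma$ exchange its objects. Let $B$ be $\mathbb Z/2$ as a one-object groupoid, and let $\rho:E\to B$ send the non-identity arrows to the generator. Then $\rho\sigma=\rho$. In the 1-category of groupoids, take
$$p=(E\to1)\sqcup(\rho:E\to B),\qquad C=CC(\mathbf{Gpd},p).$$

By induction on length, every $\mathrm{int}\,\Gamma$ is a finite groupoid equivalent to a set. Every canonical projection is an isofibration. So the canonical squares are homotopy pullbacks of groupoids equivalent to sets, and $\pi_0$ sends them to pullbacks. Thus $M=\pi_0\circ\mathrm{int}$, valued in a small category of finite sets, satisfies the hypotheses of the conjecture.

Take $\Gamma$ with $\mathrm{int}\,\Gamma\cong E$, and let $A$ be classified by $\rho$. Then $\sigma^*A=A$ and $M\Gamma$ is a point. So $\sigma$ is an endomorphism in $\mathcal A_1$. But $\mathrm{int}(\Gamma.A)\cong E\times_BE$ has two components, and $q(\sigma,A)=\sigma\times\mathrm{id}$ exchanges them. Hence $S_1$ is not loop-free.

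To obtain a full embedding, adjoin to $C$ one object $Z$ with $\mathrm{Hom}(Z,\Gamma)=M\Gamma$ and no non-identity arrows into $Z$. The inclusion of $C$ preserves the final object and canonical pullbacks, because $M$ does. Its functor $S_Z$ is the functor $S_1$ above. ∎

The gap in [Bo] lies in the lemma that the left Kan extension $M_!$ preserves pullbacks of $\partial$. Its proof identifies a colimit of pullbacks with a pullback over $M_!\mathrm{Ty}$. That step requires $M_!$ to preserve the classifying square of each type, which is exactly loop-freeness.
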